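\documentclass[10pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bfm}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\def\M{\mathbb M}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of Homogenization for Reflected Diffusions in a Random Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rhodes: in a stationary ergodic medium, a
diffusion with conormal reflection on a half-space converges, jointly with its local
time, towards a reflected Brownian motion. The oscillating drift and the reflection
term are treated as one additive functional, which time reversal controls by a volume
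integral. The process and its local time are then the image of a martingale plus a
small error under a fixed Skorokhod map. No ergodic theory on the boundary and no heat
kernel estimate is needed.
\end{abstract}

\begin{center}
AMS: 60K37, 60F17, 60J55\\
Keywords: homogenization, random medium, local time, time reversal, Skorokhod map.
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Statement of the problem}

We study the large scale behaviour of a Reflected Stochastic Differential Equation
(RSDE) whose coefficients come from a random medium in the following sense.

\begin{definition}[Random medium]
A random medium is a probability space $(\Omega,\mathcal G,\mu)$ with a jointly
measurable action $(x,\omega)\mapsto\tau_x\omega$ of $\R^d$ that preserves $\mu$ and
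is ergodic: every set invariant under all the $\tau_x$ has measure $0$ or $1$.
\end{definition}

We write $\M$ for the mean under $\mu$, and functions on $\Omega$ are printed in bold.
Let $D=\{x\in\R^d;\,x_1>0\}$ and let $B$ be a $d$-dimensional Brownian motion
independent of the medium. The RSDE is
\begin{equation}\label{rsde}
dX^\eps_t=\eps^{-1}\bfm b(\tau_{X^\eps_t/\eps}\omega)\,dt
+\bfm\sigma(\tau_{X^\eps_t/\eps}\omega)\,dB_t
+\bfm\gamma(\tau_{X^\eps_t/\eps}\omega)\,dK^\eps_t .
\end{equation}
Here $X^\eps$ stays in $\bar D$. Its local time $K^\eps$ is continuous and
nondecreasing, starts from $0$, and grows only when $X^\eps\in\partial D$. The problem
is to find the limit of the pair $(X^\eps,K^\eps)$ as $\eps\to0$.

For periodic coefficients, see \cite{blp,tanaka}. The random case was solved by Rhodes
\cite{rhodes}. His proof produces an invariant probability measure by a Girsanov
transform. It then builds the resolvent of a boundary operator on the medium, develops
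its regularity theory, and deduces an ergodic theorem for integrals against $dK^\eps$.
Tightness comes from spectral estimates and Jakubowski's topology, and a replication
argument turns the annealed limit into a limit in probability.

Chen, Croydon and Kumagai \cite{cck} later proved the convergence of $X^\eps$ for almost
every $\omega$ and every starting point, in general uniform domains. They start from the
quenched invariance principle in the whole space, and use two-sided heat kernel
estimates and an extension theorem for Dirichlet forms. Their mode of convergence is
stronger than that of \cite{rhodes}, and we do not recover it. Their statement concerns
the position, of which the local time is not a continuous function. On the analytic
side, Raithel \cite{raithel}, following \cite{fr}, constructed exact correctors for the
Neumann problem on a half-space under a quantified form of ergodicity.

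We reprove the theorem of \cite{rhodes} in full, without any of these tools and without
assuming homogenization in the whole space.

\subsection*{Structure of the coefficients}

\textit{Notations.} Repeated indices are summed, $(e_k)_k$ is the canonical basis of
$\R^d$, and $^*$ denotes transposition. The symbols $\partial_i,\nabla,\dv$ refer to the
variable $x$. On the medium we put
$D_i\bfm f(\omega)=\partial_i[\bfm f(\tau_x\omega)]_{|x=0}$ and
$D\bfm f=(D_i\bfm f)_i$. The norm of $L^2(\Omega)$ is $|\cdot|_2$. Let $\mathcal C$ be
the span of the functions
$\bfm g\star\eta(\omega)=\int\bfm g(\tau_x\omega)\eta(x)\,dx$, with $\bfm g$ bounded
measurable and $\eta\in C_c^\infty(\R^d)$. The elements of $\mathcal C$ and all their
derivatives are bounded. We fix $T>0$ and put $\|y\|_T=\sup_{t\le T}|y_t|$.

\vspace{2mm}
The assumptions are those of \cite{rhodes}. The map
$x\mapsto\bfm\sigma(\tau_x\omega)\in\R^{d\times d}$ is smooth, and it is bounded
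uniformly in $\omega$, as is each of its derivatives. With
$\bfm a=\bfm\sigma\bfm\sigma^*$, we have for some $\Lambda>0$
\begin{equation}\label{coef}
\Lambda\mathrm I\le\bfm a\le\Lambda^{-1}\mathrm I,\qquad
\bfm b_j=\tfrac12D_i\bfm a_{ij},\qquad \bfm\gamma=\bfm ae_1 .
\end{equation}
We do not need the normalization $\bfm a_{11}=1$ made in \cite{rhodes}.

Put $a^\eps(x)=\bfm a(\tau_{x/\eps}\omega)$, and define $\sigma^\eps,\gamma^\eps$
likewise. Equation \eqref{rsde} is well posed \cite{ls,watanabe}, and $X^\eps$ is a
Markov process with generator $\mathcal L^\eps=\frac12\dv(a^\eps\nabla\,\cdot\,)$ in
$D$. We denote by $\P^\eps_x$, with expectation $\E^\eps_x$, the law of the solution
started at $x$ in the environment $\omega$.

\subsection*{Main Result}

Let $\chi$ be any probability density on $\bar D$. The same letter denotes the measure
$\chi(x)\,dx$.

\begin{theorem}[Rhodes]\label{main}
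There is a constant symmetric matrix $\bar A\ge\Lambda\mathrm I$ such that
\begin{equation}\label{var}
\xi\cdot\bar A\xi=\inf_{\bfm\varphi\in\mathcal C}
\M\big[(\xi+D\bfm\varphi)\cdot\bfm a(\xi+D\bfm\varphi)\big],\qquad\xi\in\R^d .
\end{equation}
Put $\bar\Gamma=\bar Ae_1$, and let $(\bar X,\bar K)$ solve the RSDE
\[
\bar X_t=x+\bar A^{1/2}B_t+\bar\Gamma\bar K_t
\]
in $\bar D$, with local time $\bar K$. For every $\delta>0$ and every bounded function
$\Phi$ on $C([0,T];\bar D\times\R_+)$ that is continuous for the uniform norm,
\[
\lim_{\eps\to0}\ \mu\otimes\chi\Big\{(\omega,x);\
\big|\E^\eps_x[\Phi(X^\eps,K^\eps)]-\E_x[\Phi(\bar X,\bar K)]\big|\ge\delta\Big\}=0 .
\]
\end{theorem}

The proof combines two known ideas. The first is to estimate additive functionals
through reversibility, which goes back to Kipnis and Varadhan \cite{kv}. We use the
forward--backward martingale decomposition of Lyons and Zheng \cite{lz}. Takeda
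\cite{takeda} applied it to exit probabilities, and Stoica \cite{stoica} to divergence
terms. A version of the latter for reflected processes is in \cite{yz}. The second idea
comes from analytic homogenization \cite{jko}: one writes the centered flux as the
divergence of an antisymmetric matrix, and one cuts correctors off in a boundary layer.
Our contribution is to observe that these two ideas together remove the boundary ergodic
problem, and that the Skorokhod map then replaces the tightness, identification and
replication steps.

Section \ref{guide} sets out the argument. The Appendix lists the textbook results we
rely on and proves the auxiliary statements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Guideline of the proof}\label{guide}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We never separate the drift of \eqref{rsde} from its reflection term. For a smooth vector
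field $F:\bar D\to\R^d$, define
\begin{equation}\label{defN}
N^\eps_t(F)=\frac12\int_0^t\dv F(X^\eps_r)\,dr+\int_0^te_1\cdot F(X^\eps_r)\,dK^\eps_r .
\end{equation}
By \eqref{coef}, the Stratonovich integral of a smooth vector field $H$ along $X^\eps$ is
\begin{equation}\label{strat}
J^\eps_t(H):=\int_0^tH(X^\eps_r)\circ dX^\eps_r
=\int_0^t(H^*\sigma^\eps)(X^\eps_r)\,dB_r+N^\eps_t(a^\eps H).
\end{equation}
Indeed, the drift $\frac12H_j\partial_ia^\eps_{ij}$ and the Stratonovich correction
$\frac12a^\eps_{ij}\partial_iH_j$ add up to $\frac12\dv(a^\eps H)$, while
$H\cdot\gamma^\eps=e_1\cdot a^\eps H$. For a gradient we have
$J^\eps_t(\nabla u)=u(X^\eps_t)-u(X^\eps_0)$, and \eqref{strat} is It\^o's formula.

Two values of $N^\eps$ can be read off \eqref{defN}:
\begin{equation}\label{two}
\begin{gathered}
N^\eps(\xi)=\xi_1K^\eps\quad\text{for a constant vector }\xi,\\
N^\eps(G)=0\quad\text{if $\dv G=0$ and $G$ vanishes on $\partial D$.}
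\end{gathered}
\end{equation}
We shall show that $N^\eps(F)$ is small when $F$ is small in $L^2$. We shall then write
the flux of the corrected coordinates as a sum of two fields as in \eqref{two} and a
field that is small in $L^2$.

\subsection{Time reversal}\label{rev}

In this subsection $\omega$ and $\eps$ are fixed. We work with the $\sigma$-finite
measure $\Q^\eps=\int_D\P^\eps_x\,dx$, and write $\Q^\eps[\,\cdot\,]$ for the integral
against it. The next lemma is the classical reversibility of conormal reflection.

\begin{lemma}\label{lemrev}
Under $\Q^\eps$, each $X^\eps_t$ is distributed according to Lebesgue measure, and the
pair $(X^\eps_{T-t},K^\eps_T-K^\eps_{T-t})_{t\le T}$ has the same law as
$(X^\eps_t,K^\eps_t)_{t\le T}$.
\end{lemma}

Under time reversal, $J^\eps$ is odd and $N^\eps$ is even. Both can therefore be
recovered from the martingale in \eqref{strat} and its reversed copy. This gives our main
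estimate.

\begin{proposition}\label{maxi}
Let $p\ge2$, $H\in C_c^\infty(\bar D;\R^d)$ and $F=a^\eps H$. Then
\[
\Q^\eps\big[\|N^\eps(F)\|_T^p+\|J^\eps(H)\|_T^p\big]\le C\int_D|F|^p\,dx ,
\]
where $C$ depends only on $p$, $T$ and $\Lambda$.
\end{proposition}

Here $F$ is an arbitrary element of $C_c^\infty(\bar D;\R^d)$, and it need not vanish on
$\partial D$. Neither its derivatives nor its boundary values appear in the bound.

\subsection{Localization}\label{loc}

Let $\bar\P^\eps=\M\int_D\P^\eps_x\,\chi(dx)$ be the annealed law. By a random field we
mean a measurable function of $(\omega,x)\in\Omega\times\bar D$ that is smooth in $x$. A
family $(F_\eps)_\eps$ of random fields is called \emph{negligible} if
\[
\lim_{\eps\to0}\M\int_{D\cap\{|x|\le R\}}|F_\eps|^2\,dx=0\qquad\text{for every }R>0 .
\]
Proposition \ref{maxi} with $p=d+1$ confines $X^\eps$ to a large ball. Using it with
$p=2$ inside that ball, we obtain:

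\begin{proposition}\label{negl}
If $(F_\eps)_\eps$ is a negligible family of vector fields, then
$\|N^\eps(F_\eps)\|_T$ and $\int_0^T|F_\eps(X^\eps_r)|\,dr$ tend to $0$ in
$\bar\P^\eps$-probability.
\end{proposition}

\subsection{Construction of the correctors}\label{corr}

Equip $L^2(\Omega)^d$ with the inner product $\M[\bfm p\cdot\bfm a\bfm q]$, whose norm is
equivalent to the usual one. Let $\mathcal P$ be the closure of
$\{D\bfm\varphi;\,\bfm\varphi\in\mathcal C\}$, let $-\bfm\zeta^k$ be the orthogonal
projection of $e_k$ on $\mathcal P$, and define
\[
\bar A_{kl}=\M\big[(e_k+\bfm\zeta^k)\cdot\bfm a(e_l+\bfm\zeta^l)\big].
\]
Then $\xi\cdot\bar A\xi$ is the squared distance from $\xi$ to $\mathcal P$, which is
\eqref{var}. Since $\M[D\bfm\varphi]=0$, Jensen's inequality in \eqref{var} gives
$\bar A\ge\Lambda\mathrm I$. Since $e_k+\bfm\zeta^k$ is orthogonal to $\mathcal P$, and
in particular to each $\bfm\zeta^l$, the centered flux
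$\bfm q^k=\bfm a(e_k+\bfm\zeta^k)-\bar Ae_k$ satisfies
\begin{equation}\label{sol}
\M[\bfm q^k]=0,\qquad \M[\bfm q^k\cdot D\bfm\varphi]=0\quad
\text{for all }\bfm\varphi\in\mathcal C .
\end{equation}

Ergodicity enters only through the following form of Weyl's decomposition (compare
\cite[Ch.~7]{jko}). For a matrix $\bfm S$, we put $(\Dv\bfm S)_i=D_j\bfm S_{ij}$.

\begin{lemma}\label{weyl}
1) Every centered $\bfm f\in L^2(\Omega)$ is an $L^2$-limit of functions $D_i\bfm h_i$
with $\bfm h\in\mathcal C^d$.

\noindent 2) Every $\bfm q\in L^2(\Omega)^d$ with the properties \eqref{sol} is an
$L^2$-limit of fields $\Dv\bfm S$, where $\bfm S$ is antisymmetric with entries in
$\mathcal C$.
\end{lemma}

The potentials $\bfm h$ and $\bfm S$ are bounded. After rescaling, we can thus cut them
off in the layer $\{x_1\le\eps\}$ at the price of a bounded error in that layer, and such
an error is negligible. By antisymmetry, the divergence of the truncated matrix is still
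a divergence free field. The outcome is the following.

\begin{proposition}\label{propcorr}
For $1\le k,l\le d$ there are random fields $u^k_\eps$ with values in $\R$, and
$G^k_\eps,h^{kl}_\eps$ with values in $\R^d$, such that:

\noindent 1) $u^k_\eps$ and $h^{kl}_\eps$ tend to $0$ as $\eps\to0$, uniformly in
$(\omega,x)$;

\noindent 2) $G^k_\eps$ and $h^{kl}_\eps$ vanish on $\partial D$, and $\dv G^k_\eps=0$;

\noindent 3) the fields $H^k_\eps=e_k+\nabla u^k_\eps$ satisfy
\begin{align}
a^\eps H^k_\eps&=\bar Ae_k+G^k_\eps+F^k_\eps,\label{flux}\\
H^k_\eps\cdot a^\eps H^l_\eps&=\bar A_{kl}+\dv h^{kl}_\eps+f^{kl}_\eps,\label{energy}
\end{align}
where the families $(F^k_\eps)_\eps$ and $(f^{kl}_\eps)_\eps$ are negligible.
\end{proposition}

\subsection{Homogenization}\label{homo}

Apply \eqref{strat} to $H^k_\eps=\nabla(x_k+u^k_\eps)$. By \eqref{flux} and \eqref{two},
\[
N^\eps(a^\eps H^k_\eps)=\bar\Gamma_kK^\eps+N^\eps(F^k_\eps).
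\]
Hence, under $\P^\eps_x$,
\begin{equation}\label{dec}
X^\eps_t=x+M^\eps_t+\Delta^\eps_t+\bar\Gamma K^\eps_t ,
\end{equation}
where
\[
M^{\eps,k}_t=\int_0^t\big((H^k_\eps)^*\sigma^\eps\big)(X^\eps_r)\,dB_r,\qquad
\Delta^{\eps,k}_t=u^k_\eps(x)-u^k_\eps(X^\eps_t)+N^\eps_t(F^k_\eps).
\]
Since $h^{kl}_\eps$ vanishes on $\partial D$, \eqref{energy} gives the brackets:
\[
\langle M^{\eps,k},M^{\eps,l}\rangle_t
=\bar A_{kl}\,t+2N^\eps_t(h^{kl}_\eps)+\int_0^tf^{kl}_\eps(X^\eps_r)\,dr .
\]
The families $F^k_\eps$, $h^{kl}_\eps$ and $f^{kl}_\eps e_1$ are negligible, and
$u^k_\eps\to0$ uniformly. Proposition \ref{negl} therefore yields
\begin{equation}\label{small}
Z^\eps:=\|\Delta^\eps\|_T+\sup_{t\le T}|\langle M^\eps\rangle_t-t\bar A|
\longrightarrow0\quad\text{in $\bar\P^\eps$-probability.}
\end{equation}

\subsection{Conclusion}

The direction of reflection in \eqref{dec} is constant, and
$\bar\Gamma_1=\bar A_{11}\ge\Lambda$. Define a Lipschitz map
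$\Psi:C([0,T];\R^d)\to C([0,T];\bar D\times\R_+)$ by
\[
\Psi(y)=(y+\bar\Gamma\kappa,\kappa),\qquad
\kappa_t=\bar\Gamma_1^{-1}\sup_{s\le t}\,(-e_1\cdot y_s)^+ .
\]
Skorokhod's lemma (A1), applied to the first coordinate, shows that
\[
(X^\eps,K^\eps)=\Psi(x+M^\eps+\Delta^\eps),\qquad
(\bar X,\bar K)=\Psi(x+\bar A^{1/2}B).
\]

By \eqref{small}, $\E^\eps_x[Z^\eps\wedge1]\to0$ in $L^1(\mu\otimes\chi)$. Every sequence
$\eps\to0$ thus has a subsequence along which $\E^\eps_x[Z^\eps\wedge1]\to0$ for
$\mu\otimes\chi$-almost every $(\omega,x)$. Fix such a pair $(\omega,x)$. Along the
subsequence, the martingale central limit theorem (A2) shows that the law of
$M^\eps+\Delta^\eps$ under $\P^\eps_x$ converges to that of $\bar A^{1/2}B$. As
$\Phi\circ\Psi$ is bounded and continuous,
\[
\E^\eps_x[\Phi(X^\eps,K^\eps)]\longrightarrow\E_x[\Phi(\bar X,\bar K)] .
\]
So every sequence has a subsequence along which this convergence holds almost everywhere.
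This is convergence in $\mu\otimes\chi$-probability, and Theorem \ref{main} is
proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminary results}

We use It\^o calculus and the Burkholder--Davis--Gundy inequality \cite[Ch.~IV]{ry}. We
also use the basic calculus on a random medium \cite[Ch.~7]{jko}: the translations form a
strongly continuous unitary group on $L^2(\Omega)$, its generators $D_i$ are
skew-adjoint, $\mathcal C$ is dense, and, by ergodicity, $D\bfm f=0$ forces $\bfm f$ to
be constant. Three more classical results are needed.

\begin{itemize}
\item[(A1)] \textit{Skorokhod's lemma} \cite[Lemma VI.2.1]{ry}. Let $y$ be a continuous
real function with $y_0\ge0$. There is exactly one continuous nondecreasing $\ell$ such
that $\ell_0=0$, $y+\ell\ge0$, and $d\ell$ is carried by the zeros of $y+\ell$. It is
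$\ell_t=\sup_{s\le t}(-y_s)^+$.

\item[(A2)] \textit{Martingale central limit theorem} \cite[Th.~7.1.4]{ek}. Let $M^n$ be
continuous $\R^d$-valued local martingales starting from $0$, and let $A$ be a constant
matrix. If $\langle M^n\rangle_t\to tA$ in probability for each $t\le T$, then $M^n$
converges in law to $A^{1/2}B$ in $C([0,T];\R^d)$.

\item[(A3)] \textit{Parabolic equations with smooth coefficients}
\cite[Th.~IV.5.3]{lsu}. Fix $\omega$ and $\eps$, and let $f\in C_c^\infty(\bar D)$
satisfy $\gamma^\eps\cdot\nabla f=0$ on $\partial D$. The problem
\[
\partial_tw=\mathcal L^\eps w\ \text{ in }D,\qquad
\gamma^\eps\cdot\nabla w=0\ \text{ on }\partial D,\qquad w(0,\cdot)=f
\]
has a solution such that $w,\partial_tw,\nabla w,\nabla^2w$ are bounded and continuous on
$[0,T]\times\bar D$.
\end{itemize}

Result (A3) serves only to check reversibility, and its bounds may depend on $\omega$ and
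$\eps$.

\section{Proofs of subsection \ref{rev}}

We drop the superscript $\eps$, and put $\hat X_t=X_{T-t}$ and $\hat K_t=K_T-K_{T-t}$. A
dyadic time is a time $jT2^{-n}\in[0,T]$. The measure $\Q$ is equivalent to the finite
measure $\int_D\P_x\,e^{-|x|}dx$. So a sequence that converges in $\P_x$-probability for
almost every $x$ has a subsequence that converges $\Q$-almost everywhere.

\begin{proof}[Proof of Lemma \ref{lemrev}]
\textit{1) The position.} Let $P_tf(x)=\E_x[f(X_t)]$. Write
$X=x+Y+\int_0^\cdot\gamma(X)\,dK$, where $Y$ is an It\^o process with bounded
coefficients. By (A1),
$\Lambda K_T\le\int_0^Ta_{11}(X)\,dK\le\|Y\|_T$. Hence every moment of $\|X-x\|_T$ is
bounded uniformly in $x$. For $f\in C_c^\infty(\bar D)$ it follows that
\begin{equation}\label{decay}
\sup_{t\le T}|P_tf(x)|=O(|x|^{-d-1})\qquad\text{as }|x|\to\infty .
\end{equation}

Let $f,g$ be as in (A3). By It\^o's formula, the corresponding solutions are $P_tf$ and
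$P_tg$. With $w=P_sf$ and $v=P_{t-s}g$, the divergence theorem gives
\[
\frac d{ds}\int_Dwv\,dx=\frac12\int_D\dv(v\,a\nabla w-w\,a\nabla v)\,dx=0 .
\]
Here the flux through $\partial D$ vanishes by the boundary condition. The bounds of (A3)
and \eqref{decay} justify the differentiation and rule out a flux at infinity. Thus
\[
\int_Dg\,P_tf\,dx=\int_Df\,P_tg\,dx .
\]
This identity extends to all $f,g\in C_c^\infty(\bar D)$. Indeed, the functions
$f-\delta\sin(x_1/\delta)\,\gamma\cdot\nabla f/a_{11}$ satisfy the boundary condition,
vanish outside the support of $f$, and converge uniformly to $f$ as $\delta\to0$. The
measure $dx\,\P_x(X_t\in dy)$ on $\bar D\times\bar D$ is therefore symmetric. So Lebesgue
measure is invariant and, by the Markov property, $\hat X$ has the law of $X$ under $\Q$.

\textit{2) The local time.} As $\delta\to0$, the function
$\psi=\delta e^{-x_1/\delta}/a_{11}$ satisfies, uniformly in $x$,
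\[
\psi=O(\delta),\qquad\nabla\psi=O(e^{-x_1/\delta}),\qquad
\mathcal L\psi=\Big(\frac1{2\delta}+O(1)\Big)e^{-x_1/\delta},
\]
and $\gamma\cdot\nabla\psi=-1+O(\delta)$ on $\partial D$. Since Lebesgue measure is
invariant, $X$ spends no time on $\partial D$, $\Q$-almost everywhere. Hence
$\int_0^Te^{-X^1_r/\delta}dr\to0$, where $X^1=e_1\cdot X$. It\^o's formula for $\psi(X)$
now gives
\[
K_t=\lim_{\delta\to0}\frac1{2\delta}\int_0^te^{-X^1_r/\delta}\,dr
\]
in $\P_x$-probability, for almost every $x$. Along a subsequence, this holds $\Q$-almost
everywhere at all dyadic times. The formula expresses $K$ as a measurable function of
$X$, and it shows that $\hat K$ is the same function of $\hat X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxi}]
Write $J=J(H)$, $N=N(F)$ and $M=J-N$. By \eqref{strat}, $M$ is a martingale under each
$\P_x$, with bracket $\int_0^t(F\cdot a^{-1}F)(X_r)\,dr$. The Burkholder--Davis--Gundy
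inequality, Jensen's inequality and the invariance of Lebesgue measure give
\begin{equation}\label{bdg}
\Q\big[\|M\|_T^p\big]\le c_p\,\Q\big[\langle M\rangle_T^{p/2}\big]
\le c_p\,(T/\Lambda)^{p/2}\int_D|F|^p\,dx .
\end{equation}
Along a subsequence of the dyadic partitions $(t_j)_j$ of $[0,T]$, we have, $\Q$-almost
everywhere and at all dyadic times,
\[
J_t=\lim\sum_{t_j<t}\tfrac12\big(H(X_{t_j})+H(X_{t_{j+1}})\big)\cdot(X_{t_{j+1}}-X_{t_j}).
\]
This formula and \eqref{defN} express $J,N,M$ as functions of $(X,K)$. Let
$\hat J,\hat N,\hat M$ be the same functions of $(\hat X,\hat K)$. The two formulas show
that
\[
\hat J_T-\hat J_{T-t}=-J_t,\qquad\hat N_T-\hat N_{T-t}=N_t ,
\]
first at dyadic times, then at all times by continuity. Consequently
\[
J_t-N_t=M_t,\qquad J_t+N_t=\hat M_{T-t}-\hat M_T .
\]
Both $\|J\|_T$ and $\|N\|_T$ are thus at most $\frac12\|M\|_T+\|\hat M\|_T$. By Lemma
\ref{lemrev}, $\hat M$ has the law of $M$ under $\Q$, so \eqref{bdg} completes the proof.
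\end{proof}

\section{Proofs of subsection \ref{loc}}

\begin{proof}[Proof of Proposition \ref{negl}]
For $m>0$ put $r_m=\int_D(\chi-m)^+dx$, which tends to $0$ as $m\to\infty$. Since
$\chi\le m+(\chi-m)^+$, every event $E$, possibly depending on $\omega$, satisfies
\begin{equation}\label{dom}
\bar\P^\eps(E)\le m\,\M[\Q^\eps(E)]+r_m .
\end{equation}
Choose a smooth $\rho:\R^d\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$,
and let $\rho_R=\rho(\cdot/R)$. Below, $C$ depends only on $d,T,\Lambda$ and $\rho$.

If $|X^\eps_0|\le R$ and $\|X^\eps\|_T\ge2R$, then $\|J^\eps(\nabla\rho_R)\|_T\ge1$. By
Proposition \ref{maxi} with $p=d+1$, this event has $\Q^\eps$-measure at most
$C\int|\nabla\rho_R|^{d+1}dx\le C/R$. So \eqref{dom} gives
\begin{equation}\label{conf}
\bar\P^\eps(\|X^\eps\|_T\ge2R)\le\chi\{|x|>R\}+Cm/R+r_m .
\end{equation}

Put $U^\eps(F)=\|N^\eps(F)\|_T+\int_0^T|F(X^\eps_r)|\,dr$. For $F$ with compact support,
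Proposition \ref{maxi} with $p=2$ and Lemma \ref{lemrev} give
$\Q^\eps[U^\eps(F)^2]\le C\int_D|F|^2dx$. On the event $\{\|X^\eps\|_T<2R\}$ we have
$U^\eps(F_\eps)=U^\eps(\rho_{2R}F_\eps)$. By \eqref{dom} and \eqref{conf}, for every
$\delta>0$,
\[
\bar\P^\eps\big(U^\eps(F_\eps)\ge\delta\big)\le
\frac{Cm}{\delta^2}\,\M\int_D|\rho_{2R}F_\eps|^2dx+\chi\{|x|>R\}+\frac{Cm}R+2r_m .
\]
Let $\eps\to0$, then $R\to\infty$, then $m\to\infty$.
\end{proof}

\section{Proofs of subsection \ref{corr}}

\begin{proof}[Proof of Lemma \ref{weyl}]
In this proof, orthogonality refers to the usual inner product. The functions
$D_i\bfm h_i$ are centered. The fields $\Dv\bfm S$ satisfy \eqref{sol}, because
$D_iD_j\bfm S_{ij}=0$. After subtracting an orthogonal projection, we may thus assume
that $\bfm f$ is orthogonal to all the $D_i\bfm h_i$, and $\bfm q$ to all the
$\Dv\bfm S$. We must then show that $\bfm f=0$ and $\bfm q=0$.

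As $\mathcal C$ is translation invariant, all the assumptions pass to the mollifications
$\bfm f\star\eta$ and $\bfm q\star\eta$, which approximate $\bfm f$ and $\bfm q$ in $L^2$.
So we may also assume that $\bfm f$ and $\bfm q$ have derivatives of all orders in $L^2$.

1) Integration by parts gives $D\bfm f=0$. So $\bfm f$ is a centered constant, that is,
$\bfm f=0$.

2) Integration by parts gives $D_i\bfm q_i=0$ and $D_i\bfm q_j=D_j\bfm q_i$. Hence
\[
\M[D_i\bfm q_j\,D_i\bfm q_j]=\M[D_i\bfm q_j\,D_j\bfm q_i]=\M[D_j\bfm q_j\,D_i\bfm q_i]=0 .
\]
So $\bfm q$ is a centered constant as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcorr}]
Fix $n\ge1$. Choose $\bfm\varphi^k\in\mathcal C$ with $D\bfm\varphi^k$ so close to
$\bfm\zeta^k$ that the fields $\bfm p^k=e_k+D\bfm\varphi^k$ satisfy
\[
|\bfm a\bfm p^k-\bar Ae_k-\bfm q^k|_2<1/n,\qquad
\big|\M[\bfm p^k\cdot\bfm a\bfm p^l]-\bar A_{kl}\big|<1/n .
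\]
Apply Lemma \ref{weyl} to $\bfm q^k$ and to the bounded function
$\bfm p^k\cdot\bfm a\bfm p^l-\M[\bfm p^k\cdot\bfm a\bfm p^l]$. We obtain antisymmetric
matrices $\bfm S^k$ and vectors $\bfm h^{kl}$, with entries in $\mathcal C$, such that
\[
\bfm F^k=\bfm a\bfm p^k-\bar Ae_k-\Dv\bfm S^k,\qquad
\bfm f^{kl}=\bfm p^k\cdot\bfm a\bfm p^l-\bar A_{kl}-D_i\bfm h^{kl}_i
\]
have $L^2(\Omega)$-norm at most $1/n$.

Let $\theta:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on
$[1,\infty)$. Define
\begin{align*}
u^k_\eps(x)&=\eps\,\bfm\varphi^k(\tau_{x/\eps}\omega),\\
h^{kl}_\eps(x)&=\eps\,\theta(x_1/\eps)\,\bfm h^{kl}(\tau_{x/\eps}\omega),\\
(G^k_\eps)_i(x)&=\partial_j\big[\eps\,\theta(x_1/\eps)\,
\bfm S^k_{ij}(\tau_{x/\eps}\omega)\big],
\end{align*}
and define $F^k_\eps,f^{kl}_\eps$ by \eqref{flux} and \eqref{energy}. Item 2 holds
because $\theta$ vanishes near $0$ and $\bfm S^k$ is antisymmetric.

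Each of the fields $\nabla u^k_\eps$, $G^k_\eps$, $\dv h^{kl}_\eps$ involves one factor
$\eps$ and one differentiation. So there is a constant $c_n\ge1$, independent of
$(\eps,\omega,x)$, such that
\[
|u^k_\eps|+|h^{kl}_\eps|\le c_n\eps,\qquad|F^k_\eps|+|f^{kl}_\eps|\le c_n .
\]
For $x_1>\eps$ we have $F^k_\eps(x)=\bfm F^k(\tau_{x/\eps}\omega)$ and
$f^{kl}_\eps(x)=\bfm f^{kl}(\tau_{x/\eps}\omega)$. By the invariance of $\mu$, for every
$R\ge1$,
\[
\M\int_{D\cap\{|x|\le R\}}\big(|F^k_\eps|^2+|f^{kl}_\eps|^2\big)\,dx
\le(2R)^d\big(2n^{-2}+c_n^2\,\eps\big).
\]
Finally, let $n=n(\eps)$ tend to infinity so slowly that $c_{n(\eps)}^2\,\eps\to0$. Items
1 and 3 follow.
\end{proof}

\end{document}
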